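# Type I intermittency with dichotomous parametric noise: chaos without periodic windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Żebrowski and Baranowski studied numerically a logistic map whose control parameter switches between two values near the period-three saddle-node bifurcation. We prove that random switching destroys all the periodic windows that accumulate at this bifurcation. For every sufficiently small distance from the bifurcation the Lyapunov exponent is positive and obeys a square-root law, with an explicit constant that does not depend on the noise. No parameter values are excluded, although the noise has only two values. We also find the asymptotic length of the laminar phases, and we explain the long tail and one family of periodic states seen in the simulations.

---

In type I intermittency, long laminar phases alternate with chaotic bursts. Simple models predict that the laminar length grows as $\varepsilon^{-1/2}$ and that the Lyapunov exponent vanishes as $\varepsilon^{1/2}$, where $\varepsilon$ is the distance from the bifurcation [1,2,3]. Additive noise has been treated by diffusion approximations [2,4]. Żebrowski and Baranowski [5], motivated by heart rate data, let the parameter of the logistic map take two values. Their simulations showed a long tail in the laminar length distribution for random switching, and split peaks or periodic states for periodic switching.

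For the noiseless logistic map the picture of sustained chaos is not always correct. Homburg and Young [6] proved that chaotic parameters have positive density at the bifurcation, but so do parameters with an attracting cycle. Noise can remove such windows. The proofs of this that we know, by Lian and Stenlund [7] and by Blumenthal and Yang [8], concern strongly expanding circle maps with uniformly distributed noise. The density of the noise keeps orbits away from the critical point.

Dichotomous noise has no density. The law of the orbit is atomic at every time, and non-invertible random maps can even have atomic stationary measures [9]. We prove that nevertheless, for **every** small $\varepsilon$, the Lyapunov exponent is

$$\lambda=\Big(\frac{7\cdot2^{1/4}\lambda_0}{3\pi}+o(1)\Big)\sqrt{a_c-\bar a},\qquad \lambda_0>0.24 .$$

Here $a_c$ is the bifurcation value and $\bar a$ is the mean parameter. To our knowledge, positivity without parameter exclusion was not known for small atomic noise in the logistic family.

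Several ingredients come from earlier work. The limit map $h$ below is the Mather invariant used in [6]. Astorg and Bianchi [10] analysed non-autonomous passage through a parabolic channel, for weaker perturbations under which the exit phase stays bounded. We use hyperbolic times as in [11]. Lemma 2 borrows an idea from the study of overlaps in [12]. Lemma 6 is inspired by the determinant method [13] and by the use of higher derivatives for analytic iterated function systems [14]. The induction is a flattening argument in the spirit of [15].

The paper is organized as follows. We first define the model. We then calculate the properties of one laminar phase and one burst, and after that the probability of close returns to the critical point. The results and a short discussion follow.

## I. Models of nonstationary intermittency

### A. Dichotomous parametric noise

Let $f_a(x)=ax(1-x)$, $a_c=1+\sqrt8$, $f=f_{a_c}$ and $F=f^3$. The model is

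$$x_{j+1}=f_{a_j}(x_j),\qquad a_j=a_c-\varepsilon\xi_j .$$

The $\xi_j$ are independent, equal to $1$ with probability $q$ and to $s$ otherwise. The pair $(s,q)$ ranges over a fixed compact subset of

$$\{s<1,\quad 0<q<1,\quad \bar\xi=q+(1-q)s>0\}.$$

The positive constants $c,C$, and the terms $o(1)$ as $\varepsilon\to0$, are uniform over this set and over initial conditions. Every orbit in $(0,1)$ enters the invariant interval $[0.14,0.96]$, to which we restrict.

The neutral cycle of $f$ consists of $p=0.514355\ldots$, $f(p)=0.956318\ldots$ and $f^2(p)=0.159929\ldots$. In the coordinate $u=\frac12F''(p)(x-p)$, a *triple* of iterates acts as

$$u'=u+u^2+\gamma\eta+O(|u|^3+\gamma|u|+\gamma^2),\tag{1}$$

$$\eta=(w_0\xi_0+w_1\xi_1+w_2\xi_2)/\bar\xi,\qquad \gamma=49\sqrt2\,\varepsilon\bar\xi .$$

The chain rule gives $(w_0,w_1,w_2)\approx(1.120,-0.054,-0.066)$, with sum $1$. The constant in $\gamma$ follows from the period-three multipliers $8+4\kappa\pm4\kappa\sqrt{-4\kappa-7}$, where $\kappa=a/2-a^2/4$. Put

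$$T=\pi/\sqrt\gamma,\qquad B=(1-p,p),\qquad N(x)=\big(\operatorname{dist}(x,\partial B)^2+\gamma\big)^{-1/2}.$$

We call $N(x)$ the *depth* of $x$.

### B. Passages and steps

Fix $\bar p>p$ close to $p$. A *passage* begins when the orbit enters $(1-\bar p,\bar p)$, and ends after the first triple that leads to $x\ge\bar p$. Its endpoint lies in $I=[\bar p,F(\bar p)+O(\varepsilon)]$. Iterates outside passages are *free*.

A *step* starts in $I$ and finishes at the end of the first passage that meets $B$. It thus consists of a burst and a laminar phase. We write $G$ for the random step map, $X_j$ for the resulting Markov chain on $I$, and $\tau_j$ for the number of iterates from $X_j$ to $X_{j+1}$. The field $\mathcal F_j$ is generated by the noise used up to $X_j$.

Fix the noise. A *lap* is a set of initial points whose iterates lie on the same sides of $1/2$ and whose passages begin and end at the same times, throughout the step. A lap is an interval on which $G$ is monotone. Laps of several steps are defined in the same way.

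Let $\Phi_-$ on $B$ and $\Phi_+$ on $(p,0.8)$ be the Fatou coordinates of $F$ [16]. They satisfy $\Phi_\pm\circ F=\Phi_\pm+1$ and $d\Phi_\pm/du=u^{-2}(1+O(u))$. They are limits of affinely normalized forward and backward iterates, respectively. On $I$ we use the coordinate $t=\Phi_+(x)$ with $\Phi_+(\bar p)=0$, so that $I=[0,1+O(\varepsilon)]$.

Let $h(t)$ be the value of $\Phi_-$ at the first point in $B$ of the $f$-orbit of $\Phi_+^{-1}(t)$. This function has period $1$. The constant in the main result is

$$\lambda_0=\int_0^1\log|h'(t)|\,dt .$$

We use one standard fact repeatedly [16]. An inverse branch of a composition of real quadratic maps, defined on an interval, extends univalently to the disc with that diameter. It maps this disc into the disc whose diameter is the image interval. Koebe's theorem therefore bounds its distortion and its normalized derivatives on smaller discs. The same holds in the coordinate $t$, after halving the radii.

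## II. Calculation of the laminar phases and bursts

### A. The channel

Call a noise word *regular* if, in each window of at most $6T$ symbols, the sum of $\xi_j-\bar\xi$ over each residue class mod 3 has modulus at most $T^{0.6}$. By Hoeffding's inequality, the first $T^2$ symbols are regular except with probability $\exp(-T^{0.1})$.

**Lemma 1.** (a) For regular noise, a passage entered at $x$ lasts at most $(3+o(1))T$ iterates, and its derivative has modulus $\asymp|x-\frac12|N(x)^2$. For $x$ in a compact subset of $B$ it lasts $(3+o(1))T$ iterates, and its derivative is $(1+o(1))\Phi_-'(x)/\Phi_+'(x')$, where $x'$ is its endpoint.

(b) For every $X_0$ and every interval $J\subset I$, we have $\big|P(X_1\in J)-|J|\big|\le CT^{-1/20}$.

*Proof.* (a) Let $j$ count triples and put $v_j=u_j-\gamma\sum_{i<j}(\eta_i-1)$. Then $|u_j-v_j|\le CT^{-1.4}$, and (1) gives

$$v_{j+1}-v_j=(v_j^2+\gamma)\big(1+O(|v_j|+T^{-0.4})\big).$$

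The coordinate $\varphi(v)=\gamma^{-1/2}\arctan(v/\sqrt\gamma)$ has a range of length $T$, and it advances by $1+O(|v_j|+T^{-0.4})$ per triple. Since $\sum|v_j|=O(\log T)$, the durations follow.

The derivative of a triple differs from $(v_{j+1}^2+\gamma)/(v_j^2+\gamma)$ by $O(T^{-1.4}+|v_j|T^{-0.4}+v_j^2+\gamma)$. Summing,

$$\frac{du_n}{du_0}=\frac{v_n^2+\gamma}{v_0^2+\gamma}\exp O\big(T^{-1/3}+v_n-v_0\big).\tag{2}$$

Apply (2) in $|u|\le\delta$. Outside this region the orbit makes boundedly many iterates and converges to the noiseless one. Letting $\delta\to0$ proves (a). The derivative estimates also hold when the same word is applied to points that would exit a bounded number of triples earlier or later.

(b) After the orbit enters $B$, wait until $u\ge T^{-0.95}$, and put $\alpha=\gamma/(u^2+\gamma)\asymp T^{-0.1}$. By (1), the next $M=\lfloor T^{0.3}\rfloor$ triples change $\varphi(u)$ by

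$$M+\alpha S+O(Mu+\alpha M^2u)=M+\alpha S+O(T^{-0.45}),\qquad S=\sum(\eta_j-1).$$

Compare the subsequent orbit with the one obtained by omitting $\alpha S$ and the error. The latter orbit is independent of $S$. Their distance in $\varphi$ is $O(T^{1/5})$. For regular noise, (2) preserves it up to $O(T^{-1/20})$ until $u\asymp T^{-1/4}$. There, differences of $\varphi$ and of $\Phi_+$ agree with relative error $O(T^{-1/4})$. The remaining triples add to $\Phi_+$ an integer plus $O(\sum\gamma/u_j^2)=O(T^{-5/4})$.

Thus $X_1=\theta+\alpha S+O(T^{-1/20})$ mod 1, with $\theta$ independent of $S$. The standard deviation of $\alpha S$ is $\asymp T^{1/20}$. Apply the Berry–Esseen bound $O(T^{-3/20})$ to the $O(T^{1/10})$ translates of $J$ in $|\alpha S|\le T^{1/10}$, and Chebyshev's inequality outside. A Gaussian of this width is uniform mod 1 up to a negligible error. ∎

### B. Termination of the bursts

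The fixed point $1-1/a_c$ continues, for each noise sequence, to an orbit $\alpha_j$ within $O(\varepsilon)$ of it. Every orbit enters $\Omega_j=[1-\alpha_j,\alpha_j]$ within three iterates, and then returns every two or three iterates. A *cycle* is a run of three-iterate returns followed by one two-iterate return. It contains a bounded number of free iterates.

Suppose that a cycle starts at $x$, avoids $B$ and has regular noise. By Lemma 1, its derivative is $\asymp N(x)^2$. Its inverse branch maps $(0.2,0.8)$ into $(0.24,0.76)$. For the final two iterates this is a direct calculation. Under the preceding triples the pull-back stays within a bounded $\varphi$-distance of the orbit, by (2), and so it misses the critical value.

Consequently, compositions of such cycles have bounded distortion over a fixed neighbourhood of $\Omega_j$. They also expand exponentially in the number of cycles, because the inverse branches uniformly contract the hyperbolic metric of $(0.2,0.8)$.

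The same holds for $f$ itself, with $\gamma=0$. Under Lebesgue measure, each of its cycles ends in $B$ with conditional probability at least $c$, and at depth above $N$ with conditional probability at most $C/N$. Define the *noiseless cost* of a point as the sum of $\log(2+N)$ over the ends of its cycles, up to its entry into $B$. It follows that

$$\operatorname{Leb}\{\text{cost}>v\}\le Ce^{-cv},\tag{3}$$

and that $\{\text{cost}\le v\}$ consists of at most $e^{Cv}$ intervals. In particular the $f$-preimages of $B$ are open and dense.

We must exclude that the two maps share a trap outside the channel.

**Lemma 2.** From every point, the orbit reaches $B$ within $(\log T)^2$ free iterates with probability at least $T^{-o(1)}$.

*Proof.* We use two observations.

*Magnification.* Suppose that different choices of some symbols produce a finite set of small diameter $\asymp\delta\ge c\gamma$. Apply common regular noise afterwards, and follow one reference point. Assume that it avoids $B$ for $C\log T$ cycles. Let $D_i$ be the modulus of its derivative over $i$ cycles, and take the last $i$ with $D_i\delta\le c_0$, where $c_0$ is a small constant. Then $i<C\log T$. At that time the set has been copied with bounded distortion, and

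$$c/N_*^2\le D_i\delta\le c_0,\tag{4}$$

where $N_*$ is the current depth of the reference point.

*Hitting.* By compactness, a sufficiently dense subset of an interval of given length contains a point that enters $B$ in bounded time, under any noise with $\varepsilon$ small.

**Part 1.** Fix $N_0$. We show that, with probability at least $c(N_0)$, the orbit reaches $B$ or depth $N_0$ within $C\log T$ free iterates.

Let $K$ be the set of points whose $f$-orbits stay at distance at least $1/(2N_0)$ from $B$. It is compact and uniformly expanding. Near $K$, and for fixed $M$,

$$x_M=f^M(x)-\varepsilon Df^M(x)\sum_{j<M}\xi_je_j(x)+O(\varepsilon^2),\qquad e_j=\frac{f^{j+1}}{a_c\,Df^{j+1}}.$$

Say that $x$ has a *pattern* if there are $L$ nonzero signed sums $\sum\pm e_j(x)$, over disjoint finite index sets, whose moduli have ratios less than 3. This is an open condition. A pattern yields $L+1$ initial words leading to points with comparable gaps of order $\varepsilon$. Take $L$ large in terms of $N_0$. By (4) and hitting, for each regular continuation one of these words reaches $B$ or depth $N_0$.

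Let $K'\subset K$ be the closed, forward invariant set of points without a pattern. We claim that it carries no non-atomic invariant probability measure. Suppose that $\mu$ is one.

A nontrivial signed sum is a nonzero rational function, since its last term has a complex pole that the others lack. So for $\mu$-almost every $x$ no such sum vanishes. In the metric $dx/\sqrt{x(1-x)}$ we have $|f'|\le\sqrt{a_c}<2$. Hence $|e_{j+M}|\ge c\,a_c^{-M/2}|e_j|$, while $|e_j|$ also decays exponentially.

The $2^M$ subset sums over an index block $[j,j+M)$ lie in an interval of length $C|e_j|$. For a small $\beta>0$ and large $M$, at least $2^{\beta M}$ of them therefore lie in an interval of length $2^{-\beta M}|e_{j+M}|$. By repeated bisection, a set whose differences occupy $r$ dyadic ranges has at most $2^r$ elements. So the block supplies signed sums in at least $\beta M$ dyadic ranges, all below $2^{-\beta M}|e_{j+M}|$.

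Choose $M_1\ll\dots\ll M_Q$, each dividing the next. Choose $\delta_i>0$ so that, with $\mu$-probability at least $1/2$, all nontrivial signed sums of a block of length $M_i$ exceed $\delta_i|e_j|$. Keep only such blocks. If $M_{i+1}$ is chosen large after $\delta_1,\dots,\delta_i$, two nested blocks that are kept cannot supply the same range.

Now partition $[0,n)$ into blocks of each length $M_i$. By invariance, for some $x$ the kept blocks supply at least $Q\beta n/2$ ranges, counted with multiplicity. Only $n+O(1)$ ranges are available. So one range is supplied by $Q\beta/3$ disjoint blocks, which for large $Q$ is a pattern. This proves the claim.

By the variational principle $K'$ has zero entropy. Being uniformly expanding, it has zero box dimension.

For $x$ near $K'$, vary the symbols at $M$ equally spaced times, with a large fixed spacing. This gives $2^M$ points whose gaps are at least $C^{-M}$ times their diameter. Suppose that the reference point does not reach $B$ or depth $N_0$. For large $M$, the magnified copy in (4) then contains a point at a definite distance from $K'$.

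Finally, a point at a definite distance from $K'$ either has a pattern of bounded length or comes within $1/(2N_0)$ of $B$ in bounded time, by compactness. Only boundedly many symbols have been prescribed, so Part 1 follows.

**Part 2.** Start outside $B$ at depth $N\ge N_0$, and put $\bar N=\min(N,T^{0.9})$. We show that, with probability at least $c/\log T$, the orbit reaches $B$ or depth $\bar N^{3/2}$ within $C\log T$ free iterates.

Fix a large absolute constant $L$, and $l_0\gg L$. For each dyadic $l$ from $l_0$ to $l_1\asymp\bar N$, consider the window of $2L$ triples after $u$ first exceeds $1/l$. Changing the first symbol of one of these triples moves the end of the current cycle by $\asymp\gamma l^2$, by (1) and (2). The direction is determined by the symbol.

Each window thus yields at least $L+1$ points with comparable gaps and with diameter $\asymp\delta_l=L\gamma l^2$. With probability at least $c$ the first symbols alternate in the window $l_1$. In that case its points extend $L$ gaps to both sides of the reference point.

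Suppose that none of these points enters $B$ in the allotted time, and let $i(l)$ be the index in (4). Hitting forces $D_{i(l)}\delta_l\le c_0/4$, so $i(2l)=i(l)$. The index $i$ is therefore common to all windows. The two-sided set cannot reach across the nearest endpoint of $B$, because its gaps are smaller than $|B|$. Hence

$$D_i\delta_{l_1}\le C/N_*,\qquad D_i\delta_{l_0}\ge c/N_*^2 .$$

It follows that $N_*\ge c\bar N^2\ge\bar N^{3/2}$ when $N_0$ is large. So every such regular noise sequence succeeds, either as it is or after a change in one of $O(\log T)$ windows. This proves Part 2.

Depth never exceeds $T$. Thus Part 1 and $O(\log\log T)$ repetitions of Part 2 lead into $B$, with probability at least $\exp(-C(\log\log T)^2)$. ∎

### C. The cost of a step

**Lemma 3.** Each lap carries an integer $W\ge1$, determined by the lap and the noise it uses, with these properties.

(a) For each noise sequence, at most $e^w$ laps have $W\le w$.

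(b) On the lap, $e^{-W}\operatorname{dist}(t,\partial\,\mathrm{lap})\le|G'(t)|\le e^W$.

(c) Let $W_j$ belong to the lap of $X_j$. Uniformly in $X_0$, we have $EW_1^A\le C_A$ for every $A$, $E(\tau_1/T)^2\le C$, and $\tau_1/T\to3$ in probability.

*Proof.* Suppose that the lap has $\vartheta$ free iterates and regular noise. Let $N_i$ be the largest entry depth of its $i$-th passage, and put $W=\lceil C(\vartheta+\sum\log N_i)\rceil$. If the noise is not regular, put $W=\lceil C\tau\rceil$.

Entry points of depth at most $N$ give at most $CN$ exit times. Indeed, their images under one triple have $\varphi$-length $O(N)$, and by (2) each intermediate exit time takes up $\varphi$-length $\asymp1$. Coding the free symbols and the passages gives (a).

Depths are comparable across a lap, again by (2). Only the entry point $x$ of the last passage can be near $1/2$, and it satisfies $|x-\frac12|\ge c^{\vartheta}\operatorname{dist}(t,\partial\,\mathrm{lap})$. So Lemma 1(a) gives (b). The irregular case follows in the same way from bounds on single iterates.

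If the noiseless cost is at most $v\le c\log T$, the burst lasts at most $e^{Cv}$ iterates, and the derivatives of all its segments are at most $e^{Cv}$. The noisy orbit then stays within $\varepsilon e^{Cv}$ of the noiseless one until it enters $B$. So $W\le Cv$ for regular noise. By (3) and Lemma 1(b), the noiseless cost of $X_1$ exceeds $v$ with probability at most $Ce^{-cv}$ in this range.

On the remaining event, of probability at most $T^{-c}$, use $W\le C(\vartheta+1)\log T$. By Lemma 2, all conditional moments of $\vartheta$ and of $\tau/T$ are $T^{o(1)}$. Irregular noise contributes negligibly. Together with Lemma 1(a) this gives (c). ∎

### D. The limit map

For $k\ge20$ put $d=k-1$. Let $\mathcal G$ be the group of jets $a_1z+\dots+a_dz^d$, $a_1\ne0$, under composition. Let $\mathcal N$ be the subgroup with $a_1=1$. Lebesgue measure on $\mathcal N$ is left and right invariant. Let $H_t\in\mathcal G$ be the jet of $h(t+z)-h(t)$.

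**Lemma 4.** (a) On compact sets of noncritical points in the domain of $h$, each derivative of $G$ of positive order converges in probability to that of $h$.

(b) $0.24<\lambda_0<\infty$.

(c) For almost every $\theta\in[0,1]^k$, the map $(\theta_2,\dots,\theta_k)\mapsto\Gamma(\theta)=H_{\theta_k}\circ\dots\circ H_{\theta_1}$ is a local diffeomorphism into $\mathcal G$.

*Proof.* (a) By Lemma 1(a), the polynomial branch followed by $t$ has derivative $(1+o(1))h'$ on a fixed neighbourhood of $t$. Its inverse is univalent on a fixed disc, so Vitali's theorem applies.

(b) Integrability follows from (3) and bounded distortion. Use the coordinate $y=(x-\frac12)/(p-\frac12)$ on $B$. The values of $f$ and $f^2$ at $p$ and at $1/2$ give $1\le F'(y)/y\le1.02$. Hence $y_1=F(0)\le1/2$, and $y_2=F(y_1)$ satisfies $y_2-y_1\le0.51y_1^2$.

The function $\Phi_-$ has nonpositive Schwarzian derivative, so $(\Phi_-')^{-1/2}$ is convex on $(0,1)$. It tends to $0$ at $1$, so $\Phi_-'$ is increasing. Therefore

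$$|\Phi_-'(y)|=|F'(y)|\,F'(Fy)\,\Phi_-'(F^2y)\ge\frac{|y|\,y_1}{y_2-y_1}\ge3.9|y| .$$

A component $J$ of the domain of $h$ has length at most $1$ and is mapped diffeomorphically onto $B$. The inverse map is univalent in $|x-\frac12|<0.3$. Its distortion on $B$ is thus at most $(1.048/0.952)^4<1.5$. So uniform measure on $J$ has an image with density $\omega(y)\le3/4$. The mean of $\log|h'|$ over $J$ is at least

$$\int\omega\log\frac{|\Phi_-'|}{\omega}\,dy\ge\log\frac{3.9}{0.75}+\log\frac23-1>0.24 .$$

(c) The logarithmic derivative of $t\mapsto H_t$ is the vector field $(1-h'(t)/h'(t+z))\,\partial_z$. On any interval of monotonicity these fields span the Lie algebra of $\mathcal G$. Otherwise $1/h'$ would solve a linear differential equation with constant coefficients. That is impossible, since $1/h'$ blows up at the critical endpoint of the interval.

We can therefore choose $\theta_2,\dots,\theta_k$ successively so that the partial derivatives of $\Gamma$ are independent. The Jacobian is analytic on each product of such intervals, so it vanishes only on a null set. ∎

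## III. Calculation of the close returns

Let $Z_j=-\log\operatorname{dist}(X_j,\partial\,\mathrm{lap})$ and $\Lambda_j=\log|G'(X_j)|$, so that $|\Lambda_j|\le W_j+Z_j$. We shall prove, for all integers $\ell\ge1$:

$(H_\ell)$ *For every $X_0$, we have $P(Z_j\ge\ell)\le C_0\ell^{-12}$ for all $j\ge\ell$, and for all $j\ge1$ if $\ell\le n_0$.*

The laps of $X_j$ depend only on later noise. Lemmas 1(b) and 3 therefore give

$$P(Z_j\ge\ell)\le P(W_j>\ell/2)+Ce^{\ell/2}\big(e^{-\ell}+T^{-1/20}\big).$$

This proves $(H_\ell)$ in any fixed range $\ell\le\ell_0$ once $\varepsilon$ is small, with $C_0$ independent of $\ell_0$. The difficulty is to let $\ell\to\infty$ at fixed $\varepsilon$.

We choose $k$, then $m$, then $n_0$ (a power of 4), and finally $\varepsilon$. The constants $C$, $C_0,\dots,C_4$ and $r_*$ do not depend on these choices. Constants $C_k$ may depend on $k$.

In Lemmas 5–8 we assume $n\ge n_0$ and $(H_\ell)$ for $\ell\le n$. Then

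$$P\big(Z_j\ge\max(j,n_0)\text{ for some }1\le j\le n\big)\le\delta_0:=2C_0n_0^{-11}.\tag{5}$$

### A. Good paths

For a path of $n$ steps, let $r_j$ be the distance from its $j$-th point to the boundary of the image of its $j$-step lap. Put $V_j=W_j+2Z_j+C$ and $\rho=e^{-\lambda_0m/2}$. Fix a compact set $\Theta\subset(0,1)^k$, of measure at least $1-10^{-5}$, on which Lemma 4(c) applies.

A block of $m$ steps is *good* if:

- $r_j\ge8r_*$ at both of its ends;
- its derivative has modulus between $\rho^{-1}$ and $\rho^{-4}$;
- the starting points of its last $k$ steps form a point of $\Theta$.

The path is *good* if $\sum V_j\le C_1n$ and it contains at least $n/(2m)$ disjoint good blocks.

**Lemma 5.** For every $X_0$, the path of $n$ steps starting at $X_1$ is good with probability at least $0.95$.

*Proof.* Discard the event in (5). On its complement the expectation of $\sum V_j$ is at most $Cn$, and Markov's inequality fixes $C_1$.

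By Lemma 3(b), the image of a lap contains the $\frac12e^{-W_j-2Z_j}$-neighbourhood of $X_{j+1}$. Koebe's theorem then gives

$$r_{j+1}\ge\min\big(e^{-V_j},\,e^{\Lambda_j-\lambda_0/4}r_j\big).$$

Let $\hat\Lambda_j$ be $\Lambda_j$ clipped at $\pm D$, and let $V_j^*=V_j1_{\{V_j>D\}}$. Iterating,

$$-\log r_j\le D+\frac{\lambda_0}4+\max_{i<j}\sum_{i\le l<j}\Big(V_l^*-\frac{\lambda_0}4\Big)+\max_{i<j}\sum_{i<l<j}\Big(\frac{\lambda_0}2-\hat\Lambda_l\Big).$$

By the maximal inequality, the first maximum is positive for at most $(4/\lambda_0)\sum V_l^*$ indices $j$. The expectation of this bound is at most $CnD^{-11}$.

For large $D$, Lemmas 1(b) and 4 give $E(\hat\Lambda_l\mid\mathcal F_{l-1})\ge3\lambda_0/4$. So the second maximum has an exponential tail, by Azuma's inequality for even and odd $l$ separately. We can thus fix $r_*$ so that the expected fraction of indices with $r_j<8r_*$ is below $10^{-4}$.

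As $\varepsilon\to0$, any fixed number of successive $X_j$ become independent and uniform. For large $m$, the law of large numbers shows that the other two conditions on a block fail with probability below $10^{-4}$. By Markov's inequality, with the required probability at least $n/2$ indices begin a good block. ∎

### B. Several nearby orbits

The next estimate replaces the missing density of the noise. Its essential feature is that the exponent is quadratic in $k$.

**Lemma 6.** Let $k$ be large. Let $\mathbf x=(x^1,\dots,x^k)$ have diameter at most $e^{-C_2n}$ and gaps at least $e^{-L}$, and put $L'=C_3k(L+n)$. For every tuple $\mathbf y$,

$$P\big(\text{the path of }x^1\text{ is good and }|G^nx^i-y^i|\le e^{-L'}\text{ for all }i\big)\le e^{-\lambda_0k^2n/20}.$$

*Proof.* On a good path $r_j\ge e^{-2C_1n}$, and the derivatives of all segments have moduli between $e^{-C_1n}$ and $e^{C_1n}$. For $C_2$ large the tuple therefore lies in one lap and is carried with bounded distortion.

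Pull $\mathbf y$ back along this lap. Every intermediate tuple has diameter at most $e^{-n}$ and gaps at least $e^{-L-Cn}$. The initial tuple differs from $\mathbf x$ by at most $e^{-L'+Cn}$.

Fix the positions of $\lceil n/2m\rceil$ good blocks, and the integer parts of $\log|DG^j(x^1)|$ for $j\le n$. There are at most $e^{Cn}$ choices. The path is now cut into *pieces*, namely the blocks and the stretches between them.

Describe a piece by its noise word and its inverse branch $g$. Its *weight* is the probability of the word. Weights multiply under concatenation. We sum over the pieces from the last to the first, so that the tuple at the end of the current piece is always known.

Consider a family of pieces with a given number of steps, each having an interval $J(g)$ of length at least $\ell$ in its lap. A given initial point and noise follow at most one of them. Integration over the initial point gives

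$$\text{total weight}\le\frac2\ell\,\sup_tP\big(t\text{ follows a piece of the family, with }t\in J(g)\big).\tag{6}$$

*Stretches.* For a stretch ending at a good block, let $J(g)$ be the pull-back of the $r_*$-neighbourhood of its known endpoint. Its total weight is then at most $C\max(1,|\text{derivative}|)$. For the last stretch use radius $\frac14e^{-2C_1n}$. All the stretches together contribute at most $e^{Cn}$.

*Blocks.* Let $\mathbf y'$ be the known tuple at the end of a block, and $y$ its first point. Write $[g]_y\in\mathcal N$ for the jet of $(g(y+z)-g(y))/g'(y)$.

Let $g$ and $g_0$ be two blocks that can both be completed to admissible paths. The inverse branches of the two earlier portions are univalent on discs of radius $r_*$ and have comparable derivatives. They send $g(\mathbf y')$ and $g_0(\mathbf y')$, respectively, to within $e^{-L'+Cn}$ of $\mathbf x$. Composing one with the inverse of the other gives a map $\psi$, univalent on a disc of radius $cr_*$, with $|\psi'|\asymp1$ and

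$$g(\mathbf y')=\psi(g_0(\mathbf y'))+O(e^{-L'+Cn}).$$

For $C_3$ large, all divided differences of $g-\psi\circ g_0$ at these $k$ points are at most $e^{-n}$. This function is analytic and bounded on a fixed disc. So its derivatives of order at most $d$ at $y$ are bounded by $C_ke^{-n}$.

Since $c\rho^4\le|g_0'(y)|\le C\rho$, it follows that $[g]_y$ belongs to

$$\mathcal B=\Big\{z+\sum_{i=2}^da_iz^i:\ |a_i|\le C_k\rho^{\,i-1}\Big\}\circ[g_0]_y .$$

This set has measure at most $C_k\rho^{d(d-1)/2}$. Enlarging $C_k$ absorbs any perturbation of size $O(\rho^d)$, because $[g_0]_y$ is bounded.

In (6), take for $J(g)$ the pull-back of the $\rho^d$-neighbourhood of $y$. Its length is at least $c\rho^{d+4}$. A path starting in $J(g)$ has $[g]_{X_m}\in\mathcal B$. The starting points of its last $k$ steps lie in a fixed compact neighbourhood $\Theta'$ of $\Theta$, on which Lemma 4(c) still applies.

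Condition on $\mathcal F_{m-k}$. The inverse jet $g_1$ of the first $m-k$ steps is then known. By Lemmas 1(b) and 4, the inverse jet of the last $k$ steps is within $o(1)$ of $\Gamma(\theta)^{-1}$, with $\theta_2,\dots,\theta_k$ asymptotically uniform. Restricted to $\Theta'$, the limit law has a density bounded by $C_k$ and support in a fixed compact subset of $\mathcal G$.

For a fixed linear coefficient of $\Gamma^{-1}$, composing with $g_1$ and normalizing is a left translation of $\mathcal N$. The probability of $\mathcal B$ is therefore at most $C_k\rho^{d(d-1)/2}+o(1)$. The error is uniform, since only bounded normalized jets $g_1$ can occur.

For $m$ large and then $\varepsilon$ small, the total weight of a block is thus at most

$$C_k\,\rho^{\,d(d-1)/2-d-4}\le\rho^{k^2/4}.$$

Multiplying over all pieces gives $\exp(Cn-\lambda_0k^2n/16)$, which proves the lemma for large $k$. ∎

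### C. Spreading of the distribution

Call a measure *$(\sigma,L)$-spread* if every interval of length $e^{-L}$ has mass at most $e^{-\sigma}$. In the next two lemmas, $\mu$ is $(\sigma,L)$-spread and is dominated by the law of some $X_i$ with $i\ge1$.

**Lemma 7.** If $\sigma\ge(C_2+1)n$, then after $n$ steps the image of $\mu$ is $(\lambda_0kn/30,\ C_3k(L+n))$-spread, apart from mass at most $0.1$.

*Proof.* Discard the paths that are not good, and put $\sigma'=\lambda_0kn/30$. Divide $I$ into cells of length $e^{-L'}$. Call a cell *heavy* if it receives mass above $\frac12e^{-\sigma'}$. There are at most $2e^{\sigma'}$ heavy cells. Suppose that together they receive mass above $0.05$.

For some interval $J$ of length $e^{-C_2n}$, the random variable

$$U=\mu\{x\in J:\text{ the path of }x\text{ is good and ends in a heavy cell}\}$$

then has mean at least $ce^{-C_2n}$. The $k$-tuples in this set with gaps at least $e^{-L}$ have $\mu^{\otimes k}$-measure at least $(U-2ke^{-\sigma})_+^k$.

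By Jensen's inequality, some such tuple therefore reaches some fixed $k$ heavy cells, along good paths, with probability at least $(ce^{-C_2n-\sigma'})^k$. For large $k$ this contradicts Lemma 6. ∎

**Lemma 8.** Let $M\ge0$ be even and $A$ fixed. After any number of steps up to $n$, the image of $\mu$ is $(\sigma-C_4n,\ 2^M(L+2n^2))$-spread, apart from mass at most $C_An^{-2A}+\delta_0^{1+M/2}$.

*Proof.* Keep the paths for which $\sum W_j\le C_1n$ and at most $M$ of the $Z_j$ exceed $n$. By Lemma 3(c) and Burkholder's inequality, the first condition fails with probability at most $C_An^{-2A}$. For the second, restart (5) after each large $Z_j$, leaving one step uncontrolled each time.

For fixed noise the kept paths occupy at most $(2e)^{C_1n}$ laps, by Lemma 3(a). Consider two points of one lap at distance $e^{-l}$, the first of which has $Z=Z_j$. Integrating Lemma 3(b) shows that their images are at distance $e^{-l'}$, where

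$$l'\le l+\min(l,Z_j)+W_j+2 .$$

So kept points of one lap at distance at least $e^{-L}$ end at distance greater than $\exp(-2^M(L+2n^2))$. An interval of that length receives mass at most $e^{-\sigma}$ from each lap. ∎

### D. The induction

**Proposition 9.** For small $\varepsilon$, $(H_\ell)$ holds for all $\ell$.

*Proof.* Put

$$K_*=\lambda_0k/60,\qquad \nu=\max\{3,\lceil\log_4(4C_3k)\rceil\},\qquad A=13(\nu+3),\qquad R=2A .$$

Since $\nu=O(\log k)$, we can fix $k$ so large that $K_*\ge2RC_4+2C_2+4$. Let $\ell>\ell_0=(16n_0^2)^{\nu+3}$, and assume the statement for smaller values of $\ell$.

*First stage.* We show the following for powers of four with $n_0\le n<\ell/2$.

$(S_n)$ *From every initial point, the law of $X_n$ dominates a $(K_*n,n^\nu)$-spread measure of mass $3/4$.*

For $n=n_0$ this follows from Lemma 1(b). Assume $(S_n)$, and regard it as a trial of $n$ steps which succeeds with probability $3/4$. Run two trials in succession. If the first succeeds, carry its measure through the second by Lemma 8 with $M=0$.

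At time $2n$ we obtain mass at least $0.92$ which is $((K_*-C_4)n-1,\,2n^\nu)$-spread. Lemma 7, applied for $2n$ further steps, leaves mass at least $0.82$ which is $(4K_*n,\,4C_3kn^\nu)$-spread. This proves $(S_{4n})$.

*Second stage.* Choose $n=16^i$ with $n^{\nu+3}\le\ell<(16n)^{\nu+3}$, and let $j\ge\ell$. In the steps just before $j$, run $R$ trials of each of the lengths $n,n/4,\dots,\sqrt n$, in this order. All of them fail with probability at most $4^{-Ri}=n^{-A}$.

If the first success has length $n'$, at most $2Rn'$ steps remain. Apply Lemma 8 to these steps with $M=\log_2n$. For large $n_0$, the result is $(2\sqrt n,\,n^{\nu+2})$-spread, apart from mass $C_kn^{-A}$. There are at most $C_k\log n$ trials.

If $Z_j\ge\ell$, then either $W_j>\sqrt n$, or $X_j$ lies within $e^{-\ell}$ of one of at most $2e^{\sqrt n}$ lap endpoints. These endpoints are independent of $X_j$. Hence

$$P(Z_j\ge\ell)\le C_k\big(n^{-A}+e^{-\sqrt n}\big)\log n\le\ell^{-12}$$

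when $n_0$ is large. ∎

## IV. Results

### A. Intermittency under dichotomous noise

**Theorem.** There is $\varepsilon_0>0$ such that the following holds almost surely, for every $0<\varepsilon<\varepsilon_0$, every $(s,q)$ in the chosen compact set, and every $x_0\in(0,1)$.

1. The orbit hits $1/2$ at most finitely often. With those terms omitted, every limit point of $\frac1n\sum_{j<n}\log|f_{a_j}'(x_j)|$ equals
$$\frac{\lambda_0+o(1)}{3T}=\Big(\frac{7\cdot2^{1/4}\lambda_0}{3\pi}+o(1)\Big)\sqrt{\varepsilon\bar\xi}>0 .$$
2. Every limit point of the mean duration of the steps is $(3+o(1))T$. All but an asymptotic fraction $o(1)$ of the steps contain a laminar phase of length $(3+o(1))T$.

The terms $o(1)$ have deterministic bounds, uniform in $x_0$, $s$ and $q$. Every ergodic stationary measure on $(0,1)$ has a Lyapunov exponent as in item 1.

*Proof.* By Lemma 2 the orbit enters $B$, and so starts the chain $X_j$. Proposition 9 and the Borel–Cantelli lemma give $Z_j\le j^{1/10}$ eventually. In particular, $1/2$ is hit only finitely often. We discard the initial steps.

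For $\ell\le n^{1/10}$ we have $P(Z_j\ge\ell\mid\mathcal F_{j-\ell})\le C_0\ell^{-12}$. Apply Azuma's inequality to each residue class mod $\ell+1$. It shows that

$$\#\{j\le n:Z_j\ge\ell\}\le Cn\ell^{-3}+\ell,$$

except with probability $C\ell\exp(-cn\ell^{-7})$. These probabilities are summable over $n$ and $\ell\le n^{1/10}$. Therefore

$$\limsup_n\frac1n\sum_{j\le n}Z_j1_{\{Z_j>D\}}\le CD^{-2},$$

uniformly in $\varepsilon$.

By Lemma 3(c) and the martingale law of large numbers, the averages of $W_j^2$ are bounded. Clipping $\Lambda_j$ at $\pm D$ thus changes its average by $O(1/D)$. The clipped variable has conditional mean within $o(1)$ of the integral of the clipped $\log|h'|$. Letting $\varepsilon\to0$ and then $D\to\infty$, all limit points of $\frac1n\sum\Lambda_j$ are $\lambda_0+o(1)$.

The same law of large numbers, with Lemmas 1(a) and 3(c), gives item 2. An unfinished step contributes $O(\tau_j+V_j)=o(j)$ to the sum of logarithms. Dividing the two averages gives item 1.

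An ergodic stationary measure has no atom at $1/2$, since its orbits would then hit $1/2$ infinitely often. The last assertion now follows from Birkhoff's theorem. ∎

### B. Periodic parameter change and the long tail

Two observations of [5] follow from the negative signs of $w_1$ and $w_2$ in (1).

**Proposition 10.** Let $s\ge0$ and let $\varepsilon$ be sufficiently small.

(a) Suppose that one iterate with $\xi=1$ alternates with $m$ iterates with $\xi=s$. If $m\equiv2\pmod3$ and $s(m+1)/3<0.06(1-s)$, there is an attracting periodic orbit near the period-three cycle.

(b) For random switching with $s<0.05$, the duration of a passage entered in $B$ exceeds $l$ with probability between $e^{-Cl}$ and $Ce^{-cl/T}$, for all $l\ge1$.

*Proof.* (a) Let $P=(m+1)/3$, and choose the phase so that $\xi=1$ falls at the third place of a triple. By (1), one period acts as

$$u\mapsto u+Pu^2+49\sqrt2\,\varepsilon\big(sP+(1-s)w_2\big)+O(|u|^3+\varepsilon|u|+\varepsilon^2).$$

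The constant term is negative. So there is an attracting fixed point at $u\asymp-\sqrt\varepsilon$.

(b) Repeating the triple $(s,s,1)$ traps the orbit, by the case $P=1$. This gives the lower bound. Each regular window of $6T$ symbols ends the passage, which gives the upper bound. ∎

## V. Discussion and conclusions

The theorem gives an open set of pairs of logistic maps, arbitrarily close to each other, whose random alternation is chaotic. Each map of the pair may have an attracting cycle, and so may their periodic alternation. The square-root law then holds for all small $\varepsilon$. Its constant depends only on the limit map, because the noise makes the exit phase from the channel uniform.

Proposition 10 accounts for the periodic states reported in [5] at $n=1$, $m=2+3k$ in the notation of that paper. It also shows why laminar phases can be arbitrarily long when both parameter values lie below the bifurcation. Lowering the parameter at two of the three points of the cycle closes the channel.

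The threshold $\varepsilon_0$ is not explicit, so we do not claim that it covers the value $a=3.828$ simulated in [5]. We have not treated the splitting of peaks under periodic switching. Uniqueness and absolute continuity of the stationary measure are also left open.
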